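\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}

\begin{document}
\title[Splitting maps by averaging]{The construction of $\epsilon$-splitting maps by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a geodesic ball with non-negative Ricci curvature and almost maximal volume, Xu and Zhou constructed an $\epsilon$-splitting map near the center, with $\epsilon$ a power of the volume deficit. We give a short direct proof of their theorem. The direction points are found by averaging over the center of a distance function, and orthogonality comes from the Gram-Schmidt process in $L^2$. A supplementary estimate shows that the same construction works on the concentric ball with one tenth of the radius.
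\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Under a lower Ricci curvature bound, almost maximal volume forces Gromov-Hausdorff closeness to the model space. This is due to Colding, for closed manifolds with $Rc\geq n-1$ in \cite{Co1} and for geodesic balls with $Rc\geq 0$ in \cite[Theorem 0.8]{Co2}. In the first case Aubry \cite{Au} obtained explicit estimates, using eigenfunctions as coordinates. In the second case the standard proof \cite[Theorem 9.69]{Ch} combines compactness with the almost rigidity theorems of Cheeger and Colding \cite{CC}, and gives no rate.

The natural coordinates on such a ball are the splitting maps of \cite{CN}. We use the normalization of \cite{XZ}: a harmonic map $\mathbf b=(\mathbf b_1,\dots,\mathbf b_n):B_s(p)\to\mathbb R^n$ is an \textbf{$\epsilon$-splitting map} if, for all $i,j$,
\[
\sup_{B_s(p)}|\nabla\mathbf b_i|\leq 1+\epsilon,
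\qquad
\fint_{B_s(p)}\big|\langle\nabla\mathbf b_i,\nabla\mathbf b_j\rangle-\delta_{ij}\big|^2\leq\epsilon .
\]

Suppose that $Rc\geq0$ and $V(B_r(p))\geq(1-\tau)\omega_nr^n$, where $\omega_n$ is the volume of the Euclidean unit ball. Xu and Zhou \cite[Theorem 4.9]{XZ} constructed an $\epsilon$-splitting map on $B_s(p)$ without compactness, with both $\epsilon$ and $s/r$ comparable to positive powers of $\tau$. Most of their work goes into finding $n$ direction points, at $n$ different scales, whose distance functions are almost orthogonal. This takes a stratified Gou-Gu (Pythagorean) theorem on nets, error estimates for iterated projections, and an integral Toponogov theorem.

In this paper we give a short proof of their theorem. Theorem \ref{thm main} provides a $C(n)(\tau+s/r)^{1/4}$-splitting map on $B_s(p)$ for every $s\leq r$, and their statement follows by choosing $s$.

In $\mathbb R^n$ the difference of two squared distance functions is affine. On the manifold we replace $\frac12d(q,\cdot)^2$ by a solution of $\Delta f_q=n$. Then $f_q-f_p$ is harmonic and has small Hessian. Both properties survive bounded linear combinations, so the direction points do not have to be orthogonal. It is enough that the fields $\nabla(f_{q_k}-f_p)$ be quantitatively independent in $L^2$. To find such points we fix $x$ and let the center $q$ vary. The gradient of $\frac12d(q,\cdot)^2$ at $x$ is $-\exp_x^{-1}(q)$. Since $\exp_x$ does not increase volume, these vectors cannot concentrate near a hyperplane of $T_xM$. Fubini's theorem then supplies the next direction point, at the same scale as the earlier ones. No pointwise comparison of distances with $\mathbb R^n$ is needed.

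The analytic part of this scheme is known, although we prove all that we use of it. The functions $f_q$ and their Hessian estimate come from \cite{CC}, and also appear in \cite[Section 2.2]{XZ}. The closest earlier construction is the sharp cone-splitting of Cheeger, Jiang and Naber \cite[Section 6]{CJN}, where splitting maps are built from such Poisson solutions. Breiner and Park \cite{BP} gave a version with Green functions. In both works, independent points with almost conical neighborhoods are part of the data. Kong and Zhu \cite[Section 3]{KZ} recently obtained splitting maps from a hypothesis on the heat kernel. What we add is the averaging argument of Lemma \ref{lem direction}, which produces the independence directly from the volume.

Section \ref{sec model} contains the estimates for $f_q$, and Section \ref{sec construction} completes the proof. Section \ref{sec definite} is a supplement, not needed for the theorem of Xu and Zhou. It removes their restriction to small radius, by showing that the volume deficit at $p$ controls the average deficit at nearby points.

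\section{Gradient and Hessian estimates of model functions}\label{sec model}

\subsection{Notation and classical inequalities}

Throughout, $(M^n,g)$ is complete and connected with $Rc\geq0$ and $n\geq2$. The letter $C$ denotes positive constants depending only on $n$. We fix $p\in M$ and write
\[
B_t=B_t(p),\qquad \rho_q=d(q,\cdot),\qquad u_q=\tfrac12\rho_q^2,\qquad
E(q,t)=\omega_nt^n-V(B_t(q)).
\]
Note that $|\nabla u_q|^2=2u_q$ almost everywhere. Besides the Bochner formula and the maximum principle, we use four classical facts. They hold on every such manifold, with no assumption on volume.

\begin{enumerate}
\item[(a)] \emph{Laplacian and volume comparison} (see \cite{Ch}). In the weak sense, $\Delta\rho_q\leq(n-1)/\rho_q$ away from $q$, and $\Delta u_q\leq n$ on $M$. In polar coordinates at $q$ we have $dV=t^{n-1}J(t,\theta)\,dt\,d\theta$, where $J(0,\theta)=1$, $J$ is non-increasing in $t$, and we set $J=0$ beyond the cut locus. In particular $V(B_t(q))/(\omega_nt^n)$ is non-increasing and at most $1$.

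\item[(b)] \emph{Poincar\'e inequality} \cite{Bu}. If $v\in W^{1,2}(B_t)$ has mean $\bar v$, then $\int_{B_t}|v-\bar v|^2\leq Ct^2\int_{B_t}|\nabla v|^2$.

\item[(c)] \emph{Mean value inequality} \cite{LS}. If $v\geq0$ is locally Lipschitz and weakly subharmonic on $B_{2t}$, then $\sup_{B_t}v\leq C\fint_{B_{2t}}v$.

\item[(d)] \emph{Cut-off function} \cite[Theorem 6.33]{CC}. There is $\phi\in C_c^\infty(B_4;[0,1])$ with $\phi=1$ on $B_2$ and $|\Delta\phi|\leq C$.
\end{enumerate}

\subsection{Estimates by the volume deficit}

In this subsection we assume
\begin{equation}\label{noncollapse}
V(B_6)\geq\tfrac9{10}\,\omega_n6^n .
\end{equation}
By (a), $V(B_t)\geq\frac9{10}\omega_nt^n$ for $t\leq6$. Also $V(B_6)>\omega_n5^n\geq V(B_5)$, so there is a point $z$ with $d(p,z)=5$. In particular $\overline{B_4}\neq M$, and the Dirichlet problem on $B_4$ has a unique weak solution.

\begin{definition}
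For $q\in B_1$, the \textbf{model function} $f_q\in C^\infty(B_4)$ is defined by
\[
\Delta f_q=n\quad\text{on }B_4,\qquad u_q-f_q\in W^{1,2}_0(B_4).
\]
\end{definition}

\begin{lemma}\label{lem gradient}
For $q\in B_1$, we have $\displaystyle\int_{B_4}|\nabla(u_q-f_q)|^2\leq CE(q,6)$.
\end{lemma}

\begin{proof}
Let $w=u_q-f_q$, extended by zero outside $B_4$, and let $K=9^{n+2}$. On $B_4$ we have $1\leq\rho_z\leq9$, so (a) gives
\[
\Delta(K\rho_z^{-n})\geq 2nK\rho_z^{-n-2}\geq n .
\]
Thus $f_q-K\rho_z^{-n}$ is weakly superharmonic, with boundary values at least $-K$. The maximum principle gives $f_q\geq-K$, hence $w\leq C$. The function $\psi=(18-u_q)_+$ vanishes outside $B_6(q)$ and is at least $5$ on $B_4$. Therefore $w\leq C\psi$ on $M$.

For compactly supported $\varphi\in W^{1,2}(M)$ put
\[
L(\varphi)=\int_M n\varphi+\langle\nabla u_q,\nabla\varphi\rangle .
\]
By (a), $L(\varphi)\geq0$ whenever $\varphi\geq0$, so $L(w)\leq CL(\psi)$. The equation for $f_q$ gives $L(w)=\int_{B_4}|\nabla w|^2$. Finally,
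\[
\int_M\psi=\int_0^6tV(B_t(q))\,dt\leq\frac{\omega_n6^{n+2}}{n+2},
\]
and consequently
\[
L(\psi)=\int_{B_6(q)}(n\psi-2u_q)=(n+2)\int_M\psi-36\,V(B_6(q))\leq36\,E(q,6).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem Hessian}
For $q\in B_1$, we have $\displaystyle\int_{B_2}|\nabla^2f_q-g|^2\leq C\sqrt{E(q,6)}$.
\end{lemma}

\begin{proof}
Let $P=\frac12|\nabla f_q|^2-f_q$. From the Bochner formula and $\Delta f_q=n$,
\[
\Delta P\geq|\nabla^2f_q|^2-n=|\nabla^2f_q-g|^2 .
\]
With $w=u_q-f_q$, the identity $|\nabla u_q|^2=2u_q$ gives
\[
P=\tfrac12|\nabla w|^2-\langle\nabla u_q,\nabla w\rangle+w .
\]
Let $\bar w$ be the mean of $w$ on $B_4$. Since $|\nabla u_q|\leq5$ on $B_4$ and $E(q,6)\leq C$, Lemma \ref{lem gradient}, (b) and the Cauchy-Schwarz inequality yield $\int_{B_4}|P-\bar w|\leq C\sqrt{E(q,6)}$. With $\phi$ as in (d), we conclude
\[
\int_{B_2}|\nabla^2f_q-g|^2\leq\int_{B_4}\phi\,\Delta P=\int_{B_4}(P-\bar w)\,\Delta\phi\leq C\sqrt{E(q,6)}.\qedhere
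\]
\end{proof}

\section{From direction points to $\epsilon$-splitting maps}\label{sec construction}

\subsection{The choice of direction points by averaging}

Let $\mathcal H$ be the Hilbert space of $L^2$ vector fields on $B_2$, with the inner product $(X,Y)=\fint_{B_2}\langle X,Y\rangle$. The next lemma is the key step.

\begin{lemma}\label{lem direction}
There is $\eta=\eta(n)>0$ with the following property. Let $A\subseteq B_1$ be measurable with $V(A)\geq\omega_n/2$, and let $\mathcal S\subset\mathcal H$ be an affine subspace of dimension less than $n$. Then $\dist_{\mathcal H}(\nabla u_q,\mathcal S)\geq\eta/2$ for some $q\in A$.
\end{lemma}

\begin{proof}
Write $\mathcal S=Y_0+\spn\{Y_1,\dots,Y_k\}$ with $k<n$, and fix Borel representatives of the $Y_j$. For $x\in B_2$, the set $\mathcal S_x=Y_0(x)+\spn\{Y_1(x),\dots,Y_k(x)\}$ lies in an affine hyperplane of $T_xM$. For $q\in A$ outside the cut locus of $x$, which is a null set, put
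\[
D(x,q)=\dist\big(\nabla u_q(x),\mathcal S_x\big).
\]
Here $\nabla u_q(x)=-v$, where $t\mapsto\exp_x(tv)$, $0\leq t\leq1$, is the segment from $x$ to $q$. If $D(x,q)<\eta$, then $v$ belongs to
\[
\{v\in T_xM:\ |v|<3,\ \dist(-v,\mathcal S_x)<\eta\},
\]
a set of Lebesgue measure at most $2\eta\cdot6^{n-1}$. Define $\eta$ by $2\eta\cdot6^{n-1}=\omega_n/4$. Since $J\leq1$ in (a),
\[
V\big(\{q\in A:\ D(x,q)<\eta\}\big)\leq\omega_n/4\leq V(A)/2 .
\]
Hence $\fint_AD(x,q)^2\,dq\geq\eta^2/2$ for every $x\in B_2$. By Fubini's theorem, some $q\in A$ satisfies $\fint_{B_2}D(x,q)^2\,dx\geq\eta^2/2$. This proves the lemma, because every $Y\in\mathcal S$ satisfies $|\nabla u_q(x)-Y(x)|\geq D(x,q)$ for almost every $x$.
\end{proof}

\subsection{The splitting map induced by model functions}

\begin{prop}\label{prop construction}
There is $\delta_0(n)>0$ with the following property. Let $0\leq\delta\leq\delta_0$, and assume that the set $A=\{q\in B_1: E(q,6)\leq\delta\}$ contains $p$ and has volume at least $\omega_n/2$. Then there are harmonic functions $\mathbf b_1,\dots,\mathbf b_n$ on $B_4$ such that
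\[
\sup_{B_1}|\nabla\mathbf b_i|\leq1+C\delta^{1/4},
\qquad
\fint_{B_1}\big|\langle\nabla\mathbf b_i,\nabla\mathbf b_j\rangle-\delta_{ij}\big|^2\leq C\delta^{1/2}.
\]
\end{prop}

\begin{proof}
\textbf{Step (1)}. Since $p\in A$, condition \eqref{noncollapse} holds if $\delta_0$ is small. We choose $q_1,\dots,q_n\in A$ in turn, and put $h_k=f_{q_k}-f_p$. Given $q_1,\dots,q_{k-1}$, let $\mathcal T_k=\spn\{\nabla h_j:j<k\}\subset\mathcal H$, and let $q_k$ be the point provided by Lemma \ref{lem direction} for $\mathcal S=\nabla f_p+\mathcal T_k$. By Lemma \ref{lem gradient}, for small $\delta_0$,
\[
\lambda_k:=\dist_{\mathcal H}(\nabla h_k,\mathcal T_k)=\dist_{\mathcal H}(\nabla f_{q_k},\mathcal S)\geq\frac\eta2-C\sqrt\delta\geq\frac\eta4 .
\]
Each $h_k$ is harmonic on $B_4$, and Lemmas \ref{lem gradient} and \ref{lem Hessian} give
\begin{equation}\label{bounds of h}
\int_{B_4}|\nabla h_k|^2\leq C,\qquad\int_{B_2}|\nabla^2h_k|^2\leq C\delta^{1/2}.
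\end{equation}
Now apply the Gram-Schmidt process:
\[
\mathbf b_k=\lambda_k^{-1}\Big(h_k-\sum_{j<k}(\nabla h_k,\nabla\mathbf b_j)\,\mathbf b_j\Big),\qquad k=1,\dots,n.
\]
The fields $\nabla\mathbf b_k$ are orthonormal in $\mathcal H$. All coefficients in this formula are bounded by $C$, so the $\mathbf b_k$ are harmonic and also satisfy \eqref{bounds of h}.

\textbf{Step (2)}. Put $G_{ij}=\langle\nabla\mathbf b_i,\nabla\mathbf b_j\rangle$. By the Bochner formula $G_{ii}$ is subharmonic, so (c) and \eqref{bounds of h} give $|\nabla\mathbf b_i|\leq C$ on $B_2$. The mean of $G_{ij}$ on $B_2$ is exactly $\delta_{ij}$. Thus (b) gives
\[
\int_{B_2}|G_{ij}-\delta_{ij}|^2\leq C\int_{B_2}\big(|\nabla^2\mathbf b_i|^2+|\nabla^2\mathbf b_j|^2\big)\leq C\delta^{1/2},
\]
which implies the second estimate. For the first, apply (c) to the subharmonic function $(G_{ii}-1)_+$, as is also done in \cite[Section 3]{KZ}:
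\[
\sup_{B_1}\,(G_{ii}-1)_+\leq C\fint_{B_2}|G_{ii}-1|\leq C\delta^{1/4}.\qedhere
\]
\end{proof}

The main theorem follows by rescaling.

\begin{theorem}\label{thm main}
Let $(M^n,g)$ be complete with $Rc\geq0$, and assume $V(B_r(p))\geq(1-\tau)\omega_nr^n$, where $0<\tau<1$. Then for every $s\in(0,r]$ there are harmonic functions $\mathbf b_1,\dots,\mathbf b_n$ on $B_s(p)$ such that, for all $i,j$,
\begin{gather*}
\sup_{B_s(p)}|\nabla\mathbf b_i|\leq1+C(n)\Big(\tau+\frac sr\Big)^{1/4},\\
\fint_{B_s(p)}\big|\langle\nabla\mathbf b_i,\nabla\mathbf b_j\rangle-\delta_{ij}\big|^2\leq C(n)\Big(\tau+\frac sr\Big)^{1/2}.
\end{gather*}
\end{theorem}

\begin{proof}
Rescale so that $s=1$. We may assume that $\tau+1/r$ is below a small constant depending on $n$, since otherwise $\mathbf b_i=0$ satisfies the estimates for large $C(n)$. In particular $r\geq6$ and $V(B_1)\geq\omega_n/2$. For $q\in B_1$ we have $B_r(p)\subseteq B_{r+1}(q)$, so (a) gives
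\[
\frac{V(B_6(q))}{\omega_n6^n}\geq\frac{V(B_{r+1}(q))}{\omega_n(r+1)^n}\geq(1-\tau)\Big(1+\frac1r\Big)^{-n}\geq1-\tau-\frac nr .
\]
Hence Proposition \ref{prop construction} applies with $\delta=\omega_n6^n(\tau+n/r)$ and $A=B_1$.
\end{proof}

\begin{remark}\label{rem XZ}
This contains \cite[Theorem 4.9]{XZ}. There $\beta=\tau^{-c}$ for a small $c=c(n)$, which we take at most $1/4$, and the radius is $r_1=c(n)\beta^{-N}r$, where $N=C(n)+\frac{\nu^{n+1}-\nu}{\nu-1}$ and $\nu\geq4^{n+1}$. Since $N\geq4$, we have $\tau+r_1/r\leq C\beta^{-4}$. Taking $s=r_1$ gives
\[
\sup_{B_{r_1}(p)}|\nabla\mathbf b_i|\leq1+C\beta^{-1},
\qquad
\fint_{B_{r_1}(p)}\big|\langle\nabla\mathbf b_i,\nabla\mathbf b_j\rangle-\delta_{ij}\big|^2\leq C\tau^{2c},
\]
which is the conclusion of that theorem.
\end{remark}

\section{The splitting map on a ball of definite radius}\label{sec definite}

The term $s/r$ in Theorem \ref{thm main} comes only from moving the center of a ball. Proposition \ref{prop construction} needs a small deficit only at about half of the points of $B_1$, so an estimate on average is enough to remove this term.

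By (a), $0\leq\partial_tE\leq n\omega_nt^{n-1}$. Together with $B_t(x)\subseteq B_{t+d(x,y)}(y)$, this shows that $E$ is locally Lipschitz on $M\times(0,\infty)$. The next lemma is modeled on Darboux's equation for spherical means. It is a wave analogue of the heat inequality that the pointed Nash entropy satisfies in its base point \cite{Ba}.

\begin{lemma}\label{lem wave}
In the sense of distributions on $M\times(0,\infty)$, we have $\Delta E\leq\partial_t^2E$.
\end{lemma}

\begin{proof}
Let $0\leq\xi\in C_c^\infty(0,\infty)$, and put $\Psi(t)=\int_t^\infty\xi$ and $\zeta(t)=\xi'(t)+\frac{n-1}t\xi(t)$. Then $\int\xi(t)V(B_t(x))\,dt=\int_M\Psi(\rho_y(x))\,dy$, and (a) gives $-\Delta\big(\Psi(\rho_y)\big)\leq\zeta(\rho_y)$ weakly. Since $\int\zeta t^{n-1}dt=0$ and $\partial_tE\geq0$, we get, weakly in $x$,
\[
\Delta\int\xi E\,dt\leq\int_M\zeta(d(x,y))\,dy=-\int\zeta\,\partial_tE\,dt\leq-\int\xi'\,\partial_tE\,dt=\int\xi''E\,dt .
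\]
This is the assertion for test functions $\varphi(x)\xi(t)$ with $\varphi,\xi\geq0$. The general case follows by mollifying a test function with a product kernel in local coordinates.
\end{proof}

\begin{prop}\label{prop average}
We have $\displaystyle\int_{B_1}E(q,6)\,dq\leq CE(p,10)$.
\end{prop}

\begin{proof}
\textbf{Step (1)}. We build a test function. Fix a smooth $\chi$ with $\chi=0$ on $(-\infty,0]$ and $\chi'>0$ on $(0,\infty)$. For $\sigma\geq0$ put
\[
F(\sigma,t)=\chi(10-t-\sigma)\,\chi(t-4-\sigma).
\]
Then $F\geq0$ is supported in $[0,3]\times[4,10]$, $F_\sigma\leq0$, and
\[
F_{\sigma\sigma}-F_{tt}=4\chi'(10-t-\sigma)\,\chi'(t-4-\sigma)\geq0 .
\]
With $\rho=\rho_p(x)$, define the non-negative functions
\[
W(x,t)=\int_\rho^\infty\sigma^{1-n}F\,d\sigma,\qquad
H(x,t)=\int_\rho^\infty\sigma^{1-n}(F_{\sigma\sigma}-F_{tt})\,d\sigma .
\]
Restricting the second integral to $1\leq\sigma\leq\frac32$ shows that $H\geq C^{-1}$ on $B_1\times[6,7]$. Integration by parts and $F_\sigma\leq0$ give
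\begin{equation}\label{test function}
W_{tt}+H=\int_\rho^\infty\sigma^{1-n}F_{\sigma\sigma}\,d\sigma\leq-\rho^{1-n}F_\sigma(\rho,t).
\end{equation}

\textbf{Step (2)}. The function $W$ has compact support, and $W$, $W_t$, $W_{tt}$, $|\nabla W|$ are all $O(\rho^{1-n})$. Thus $W\in W^{1,1}$. Since $E$ is locally Lipschitz, Lemma \ref{lem wave} gives by approximation
\begin{equation}\label{tested}
0\leq\int_0^\infty\!\!\int_M\langle\nabla E,\nabla W\rangle+EW_{tt}.
\end{equation}
Since $J$ is non-increasing, $-\int_0^\infty v'J\,d\rho\leq v(0)$ for every compactly supported Lipschitz function $v\geq0$ on $[0,\infty)$. Take $v=EF$ along each radial geodesic from $p$, with $t$ fixed. This yields
\begin{align*}
\int_M\langle\nabla E,\nabla W\rangle
&=-\int_{\mathbb S^{n-1}}\int_0^\infty(\partial_\rho E)\,FJ\,d\rho\,d\theta\\
&\leq n\omega_nF(0,t)E(p,t)+\int_ME\,\rho^{1-n}F_\sigma(\rho,t).
\end{align*}
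Inserting this and \eqref{test function} into \eqref{tested}, we obtain
\[
\int_0^\infty\!\!\int_MEH\leq n\omega_n\int_4^{10}F(0,t)E(p,t)\,dt .
\]
As $E\geq0$ is non-decreasing in $t$, the left side is at least $C^{-1}\int_{B_1}E(q,6)\,dq$ and the right side is at most $CE(p,10)$.
\end{proof}

\begin{theorem}\label{thm definite}
Under the assumptions of Theorem \ref{thm main}, there are harmonic functions $\mathbf b_1,\dots,\mathbf b_n$ on $B_{r/10}(p)$ such that, for all $i,j$,
\begin{gather*}
\sup_{B_{r/10}(p)}|\nabla\mathbf b_i|\leq1+C(n)\tau^{1/4},\\
\fint_{B_{r/10}(p)}\big|\langle\nabla\mathbf b_i,\nabla\mathbf b_j\rangle-\delta_{ij}\big|^2\leq C(n)\tau^{1/2}.
\end{gather*}
\end{theorem}

\begin{proof}
Rescale so that $r=10$. As before we may assume that $\tau$ is small, so $V(B_1)\geq\frac9{10}\omega_n$. We have $E(p,6)\leq E(p,10)\leq\omega_n10^n\tau$. By Proposition \ref{prop average} and Chebyshev's inequality, for a large constant $\Lambda=\Lambda(n)$ the set $\{q\in B_1:E(q,6)\leq\Lambda\tau\}$ contains $p$ and has volume at least $\omega_n/2$. Apply Proposition \ref{prop construction} with $\delta=\Lambda\tau$.
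\end{proof}

\begin{thebibliography}{CJN}

\bibitem[Au]{Au} E. Aubry, \emph{Pincement sur le spectre et le volume en courbure de Ricci positive}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{38} (2005), 387--405.

\bibitem[Ba]{Ba} R. H. Bamler, \emph{Entropy and heat kernel bounds on a Ricci flow background}, arXiv:2008.07093.

\bibitem[BP]{BP} C. Breiner and J. Park, \emph{Quantitative rigidity using Colding's monotonicity formulas for Ricci curvature}, arXiv:2506.08317.

\bibitem[Bu]{Bu} P. Buser, \emph{A note on the isoperimetric constant}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{15} (1982), 213--230.

\bibitem[Ch]{Ch} J. Cheeger, \emph{Degeneration of Riemannian metrics under Ricci curvature bounds}, Lezioni Fermiane, Scuola Normale Superiore, Pisa, 2001.

\bibitem[CC]{CC} J. Cheeger and T. H. Colding, \emph{Lower bounds on Ricci curvature and the almost rigidity of warped products}, Ann. of Math. (2) \textbf{144} (1996), 189--237.

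\bibitem[CJN]{CJN} J. Cheeger, W. Jiang and A. Naber, \emph{Rectifiability of singular sets of noncollapsed limit spaces with Ricci curvature bounded below}, Ann. of Math. (2) \textbf{193} (2021), 407--538; arXiv:1805.07988.

\bibitem[CN]{CN} J. Cheeger and A. Naber, \emph{Regularity of Einstein manifolds and the codimension $4$ conjecture}, Ann. of Math. (2) \textbf{182} (2015), 1093--1165.

\bibitem[Co1]{Co1} T. H. Colding, \emph{Shape of manifolds with positive Ricci curvature}, Invent. Math. \textbf{124} (1996), 175--191.

\bibitem[Co2]{Co2} T. H. Colding, \emph{Ricci curvature and volume convergence}, Ann. of Math. (2) \textbf{145} (1997), 477--501.

\bibitem[KZ]{KZ} B. Kong and X. Zhu, \emph{Positive scalar curvature and volume growth}, arXiv:2608.14438.

\bibitem[LS]{LS} P. Li and R. Schoen, \emph{$L^p$ and mean value properties of subharmonic functions on Riemannian manifolds}, Acta Math. \textbf{153} (1984), 279--301.

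\bibitem[XZ]{XZ} G. Xu and J. Zhou, \emph{The construction of $\epsilon$-splitting map}, arXiv:2212.10759.

\end{thebibliography}

\end{document}
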